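\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short proof of the Kanev--Ortega criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ortega's criterion for a correspondence with fixed
points to define a Prym--Tyurin variety, and hence also of Kanev's criterion.
It rests on the residue theorem and on one logarithmic derivative.
\end{abstract}

\maketitle

\section{Introduction}

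Let $(J,\Theta)$ be the Jacobian of a smooth connected complex projective curve
$C$ of genus $g$. An abelian subvariety $i\colon P\hookrightarrow J$ is called a
Prym--Tyurin variety of exponent $q$ for $C$ when
\[
 i^*\Theta\equiv q\Xi
\]
for some principal polarization $\Xi$ of $P$; here $\equiv$ is numerical
equivalence. Kanev \cite{K} obtained such varieties as $P=\im(1-\gamma)$, for
endomorphisms $\gamma$ of $J$ with
\begin{equation}\label{quadratic}
 (1-\gamma)(\gamma+q-1)=0,\qquad q\geq 2,
\end{equation}
which come from an effective symmetric correspondence without fixed points
(see also \cite[\S12.9]{BL}). Ortega \cite{O} allowed certain configurations of
fixed points, so that the criterion covers Mumford's Prym varieties of double
coverings branched at two points \cite{M}. The purpose of this note is to
simplify the proof of her theorem.

An effective correspondence is a line bundle $L=\cO_{C\times C}(\cD)$ with
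$\cD\geq0$. It is symmetric if $\tau^*L\simeq L$, where $\tau$ exchanges the
factors. We write $L(c)$ for its restriction to $\{c\}\times C$, and
$\gamma_L$ for the endomorphism $\sum r_kc_k\mapsto\sum r_kL(c_k)$ of $J$, the
group $\Pic(C)$ being written additively. The fixed points are the $c\in C$ with
$(c,c)\in\cD$. As in \cite{O}, they are counted with multiplicity: there are
$2n$ of them if $\cD$ does not contain the diagonal $\Delta$ and
$\cD\cdot\Delta=2n$.

\begin{theorem}[{Ortega \cite[Theorem 1.1]{O}}]\label{main}
Assume that an effective symmetric correspondence $L$ has $2n$ fixed points and
the following two properties.
\begin{itemize}
\item[a)] Equation \eqref{quadratic} holds for $\gamma=\gamma_L$.
\item[b)] For some distinct fixed points $p_1,\dots,p_n$ and effective divisors
$D_k\in|L(p_k)|$, one has
\[
 p_1,\dots,p_k\in D_k,\qquad p_k\notin D_k-p_k\qquad(1\leq k\leq n).
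\]
\end{itemize}
Put $P=\im(1-\gamma_L)$. Then $i^*\Theta=q\Xi$ as divisors, for a suitable theta
divisor $\Theta$ of $J$ and an effective divisor $\Xi$ defining a principal
polarization of $P$. In particular $P$ is a Prym--Tyurin variety of exponent $q$.
\end{theorem}

\begin{remark}
The case $n=0$ is Kanev's criterion. In \cite{O} it is also assumed that
$n\leq d$, where $(d,d)$ is the bidegree of $L$. This follows from b), since
$\deg D_n=d$.
\end{remark}

Ortega's proof, the only one we know of in this generality, follows Kanev's. It
imports an auxiliary principally polarized variety isogenous to $P$
\cite[Proposition 2.1]{O}, a formula for the restriction of its theta divisor to
$C$ \cite[Lemma 3.1]{O}, and a theorem of Kanev producing a square root of
$\omega_C(\cD|_\Delta)$ \cite[Lemma 3.2]{O}. It continues with a Riemann--Roch
count and an induction over the fixed points, and ends by using the linear
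independence of the components of a theta divisor in the N\'eron--Severi group.

We do not construct a principal polarization beforehand. We take the evident
polarization $\frac1q\Theta$ on a finite cover of $P$, of unknown type, and show
that its \emph{base locus} contains the preimage of a theta divisor of $J$. If
it did not, $C$ would carry a differential whose only pole is simple. A
logarithmic derivative then shows at once that the polarization is principal and
that the equality of divisors holds. The auxiliary principal polarization, the
square root theorem, the count with its induction and the independence of
components are no longer needed.

Two ideas are retained from the earlier proofs. Restricting divisors to the
translates of the curve through a given point is due to Kanev, and
Lemma~\ref{restriction}, which we prove in full, is the version of his formula
for our polarization (cf.\ \cite[Lemma 12.9.4]{BL}). Shifting the theta divisor
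by $p_1+\dots+p_n$ is due to Ortega, and our residue argument is a one-step dual
form of the base point argument of Kanev and Ortega.

\section{Subvarieties and polarizations}

Besides the residue theorem and the seesaw principle, we use the following
textbook facts. We denote translations by $t_x$, and put
$\phi_N(x)=t_x^*N\otimes N^{-1}$ for a line bundle $N$ on a complex torus.

\begin{itemize}
\item[(i)] A hermitian form $H$ whose imaginary part is integral on the lattice
of a complex torus is the first Chern class of a line bundle $N$, and $\phi_N$
is induced by $x\mapsto H(x,\cdot)$. If $H=0$, then $N$ has constant factors of
automorphy. If $H$ is positive definite, then $N$ is ample and
$\#\Ker\phi_N=h^0(N)^2>0$ \cite[Chapters 2--4]{BL}.

\item[(ii)] For $\kappa\in\Pic^{g-1}(C)$, the set
$\{y\in J: h^0(\kappa+y)>0\}$ is a theta divisor of $J$. The Abel--Jacobi map
$\alpha_o(x)=x-o$ with any base point $o$ satisfies
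$\alpha_o^*\phi_\Theta(y)=-y$ for all $y\in J$ \cite[\S\S11.2, 11.3]{BL}.

\item[(iii)] The endomorphism induced by a symmetric correspondence is
self-adjoint for the hermitian form of $\Theta$ \cite[\S11.5]{BL}.
\end{itemize}

From now on $L$ is as in Theorem~\ref{main}, and we leave aside the trivial case
$P=0$. Set $u=1-\gamma_L$, so that \eqref{quadratic} reads $u^2=qu$. Write
$J=V/\Gamma$ and let $u$ act on $V$. The group $u\Gamma\subset\Gamma$ is a
lattice in $uV$, so $u$ factors as
\[
 J\xrightarrow{\ \sigma\ }A:=uV/u\Gamma
 \xrightarrow{\ \mu\ }P=uV/(\Gamma\cap uV)\xrightarrow{\ i\ }J .
\]
Here the surjection $\sigma$ is induced by $u$, and the isogeny $\mu$ by the
identity of $uV$. Put $j=i\circ\mu$.

\begin{proposition}\label{polarization}
There is an ample line bundle $\Lambda$ on $A$ with $j^*\Theta\equiv q\Lambda$
and $\phi_{\sigma^*\Lambda}=\phi_\Theta\circ u$.
\end{proposition}

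\begin{proof}
Let $H$ be the hermitian form of $\Theta$. By (iii) and $u^2=qu$,
\[
 \tfrac1qH(ux,uy)=H(ux,y)\qquad(x,y\in V).
\]
So the positive definite form $\frac1qH|_{uV}$ has integral imaginary part on
$u\Gamma$. Any line bundle $\Lambda$ with this form satisfies
$j^*\Theta\equiv q\Lambda$, and $\sigma^*\Lambda$ has the form $H(ux,y)$, which
gives the second equality.
\end{proof}

\section{Proof of the criterion}

The theorem reduces to the following statement about $A$.

\begin{proposition}\label{key}
The linear system $|\Lambda|$ has a single member $\Xi_0$, and
$j^*\Theta=q\Xi_0$ for some theta divisor $\Theta$ of $J$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{key}, $\Lambda$ is principal. Translation by an element of
$\Ker\mu$ preserves $j^*\Theta$, hence $\Xi_0$, so
$\Ker\mu\subset\Ker\phi_\Lambda=0$. Thus $\mu$ is an isomorphism, and we take
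$\Xi=\mu(\Xi_0)$.
\end{proof}

We need two lemmas for Proposition~\ref{key}. The first holds for any ample line
bundle $\Lambda$ on any complex abelian variety $A$.

\begin{lemma}\label{base}
Let $E\equiv q\Lambda$ be an effective divisor whose support lies in every
member of $|\Lambda|$. Then $|\Lambda|$ has a single member $\Xi_0$, and
$E=q\Xi_0$.
\end{lemma}

\begin{proof}
The members of $|\Lambda|$ having the least possible multiplicity along each
component of $E$ form the complement of finitely many proper linear subspaces,
which is a dense set. So it suffices to prove that $qX=E$ for every such member
$X$.

Since $qX-E\equiv0$, by (i) this divisor is defined by a meromorphic function
$h$ on the universal cover of $A$ which each period multiplies by a constant.
For every constant vector field $\partial$, the quotient $f=\partial h/h$ is
therefore a rational function on $A$. Its poles are simple and lie in
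$\Supp X\cup\Supp E=\Supp X$.

Suppose that $h$ has nonzero order along a component $Y$ of $E$, and take
$\partial$ transverse to $Y$ at a general point. Then $f$ has a pole along $Y$,
so $X+\Div f$ is a member of $|\Lambda|$ with smaller multiplicity along $Y$
than $X$, a contradiction. Hence no component of $E$ occurs in $qX-E$. This
divisor is then effective and numerically trivial, so it is zero.
\end{proof}

For $z\in J$ and $c\in C$ consider the map
\[
 \psi_{z,c}\colon C\longrightarrow A,\qquad \psi_{z,c}(x)=\sigma(z+x-c),
\]
which sends $c$ to $\sigma(z)$.

\begin{lemma}\label{restriction}
There is a class $\varepsilon\in\Pic(C)$ of degree $g-1+n$ with
\[
 \psi_{z,c}^*\Lambda+L(c)-c=\varepsilon-u(z)
 \qquad\text{for all } z\in J,\ c\in C.
\]
\end{lemma}

\begin{proof}
Fix $o\in C$. We have $\psi_{z,c}=\sigma\circ t_{z+o-c}\circ\alpha_o$, so
Proposition~\ref{polarization} and (ii) give
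\[
 \psi_{z,c}^*\Lambda=\alpha_o^*\sigma^*\Lambda-u(z)-u(o-c).
\]
As $u(o-c)=o-L(o)-c+L(c)$, this is the formula, with
$\varepsilon=\alpha_o^*\sigma^*\Lambda+L(o)-o$.

To find the degree, define $\delta\colon C\times C\to A$ by
$\delta(c,x)=\sigma(x-c)$. The bundle $M=\delta^*\Lambda\otimes L(-\Delta)$
restricts to $\varepsilon$ on every $\{c\}\times C$, so by the seesaw principle
$M=\eta\boxtimes\varepsilon$ for some $\eta\in\Pic(C)$. We have
$\tau^*M\equiv M$, because $L$ is symmetric, $\delta\circ\tau=-\delta$ and
$(-1)^*\Lambda\equiv\Lambda$. Hence $\deg\eta=\deg\varepsilon$. Since $\delta$
contracts $\Delta$,
\[
 2\deg\varepsilon=M\cdot\Delta=\cD\cdot\Delta-\Delta^2=2n+2g-2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $K$ be the canonical class of $C$ and let $B=p_1+\dots+p_n$. The class
$\kappa=K+B-\varepsilon$ has degree $g-1$, so
\[
 \Theta=\{y\in J: h^0(\kappa+y)>0\}
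\]
is a theta divisor. We claim that every $X\in|\Lambda|$ contains the set
$j^{-1}(\Theta)$. As $|\Lambda|\neq\emptyset$, the claim implies that
$E=j^*\Theta$ is a well defined effective divisor, and Lemma~\ref{base} then
finishes the proof.

If the claim fails for $X$, there is $z\in J$ with $\sigma(z)\notin X$ and
$u(z)=j\sigma(z)\in\Theta$. Let $R$ be an effective divisor in the class
$\kappa+u(z)$. We choose a point $c$ and a divisor $D\in|L(c)|$ so that
\begin{equation}\label{choice}
 R+D-B\ \text{ is effective and does not contain } c.
\end{equation}
If $R$ contains all the $p_k$, take for $c$ any point outside $R$ which is not
fixed, and let $D=\cD|_{\{c\}\times C}$. Otherwise let $k$ be the largest index
with $p_k\notin R$, and take $c=p_k$ and $D=D_k$. Then
\[
 R+D-B=(R-p_{k+1}-\dots-p_n)+(D_k-p_1-\dots-p_k).
\]
Both summands are effective and miss $p_k$, the first by the choice of $k$ and
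the second by b). So \eqref{choice} holds in both cases.

Since $\psi_{z,c}(c)=\sigma(z)\notin X$, the divisor $G=\psi_{z,c}^*X$ is well
defined, effective, and does not contain $c$ either. The class of $R-B$ is
$K-\varepsilon+u(z)$, and by Lemma~\ref{restriction} the class of $G+D-c$ is
$\varepsilon-u(z)$. Their sum
\[
 (R+D-B)+G-c
\]
is therefore the divisor of a meromorphic differential on $C$. This differential
has a simple pole at $c$ and no other pole, which contradicts the residue
theorem.
\end{proof}

\section{Examples}

\noindent\textbf{Double coverings.}
Let $\cD$ be the graph of the involution of a double covering $C\to C'$ with
$2n$ ramification points. These are the fixed points of $\cD$, and
\eqref{quadratic} holds with $q=2$. Condition b) is empty for $n=0$, and holds
for $n=1$ with $D_1=p_1$. In these two cases we recover the equality
$i^*\Theta=2\Xi$ of \cite{M}. For $n\geq2$ the induced polarization on $P$ has
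type $(1,\dots,1,2,\dots,2)$ with $n-1$ entries equal to $1$ (see \cite{M}), so
b) cannot be omitted from the theorem. Examples with fixed points and exponents
$3$ and $4$ are constructed in \cite[\S4]{O}.

\end{document}
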